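\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}

\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\et}{\eta}
\newcommand{\zt}{\zeta}
\newcommand{\io}{\iota}
\newcommand{\kp}{\kappa}
\newcommand{\te}{\theta}
\newcommand{\sm}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\ps}{\psi}
\newcommand{\om}{\omega}
\newcommand{\Sm}{\Sigma}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Ker}{\operatorname{Ker}}

\title[Classification of $L^p$~AF algebras: a short proof]{A short
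 proof of the classification of spatial $L^p$~AF algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $p \in [1, \infty) \setminus \{ 2 \}$.
We give a short proof of the theorem of Phillips and Viola
that the scaled preordered $K_0$-group classifies
spatial $L^p$~AF algebras up to each of:
\begin{itemize}
\item ring isomorphism;
\item Banach algebra isomorphism;
\item isometric isomorphism;
\item completely isometric isomorphism.
\end{itemize}
All the geometry of $L^p$~spaces that is needed is contained in one
lemma, which we deduce from the case of equality in H\"older's
inequality.
The same lemma gives the existence and uniqueness of
$L^p$~operator matrix norms on these algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec_Intro}

Elliott~\cite{Ell}, building on work of Bratteli~\cite{Bra},
proved that an AF C*-algebra $A$ is determined up to isomorphism by
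the invariant $\big( K_0 (A), K_0 (A)_{+}, \Sm (A) \big)$.
The possible values of the invariant were found by
Effros, Handelman, and Shen~\cite{EHS}.

For $p \neq 2$, Phillips~\cite{Ph2} adapted the intertwining argument
to spatial $L^p$~UHF algebras.
Phillips and Viola~\cite{PV} then introduced spatial $L^p$~AF algebras
and showed that Elliott's invariant classifies them,
even up to completely isometric isomorphism.
Most of their work goes into preparing for the intertwining argument.
To put the connecting maps in block diagonal form, they use
Lamperti's description of the isometries of an $L^p$~space~\cite{Lam},
the theory of spatial partial isometries and of representations of
$M_d^p$ from~\cite{Ph1},
and a structure theorem for contractive representations of $C (X)$.
Their treatment of matrix norms also uses ultraproducts
and the theorem that the range of a contractive projection on an
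$L^p$~space is an $L^p$~space (see~\cite{And, BL}).

In this paper we replace all of these tools by
Lemma~\ref{L_Disj}.
It says that if $e$ and $f$ are orthogonal idempotents on an
$L^p$~space and $\| e + z f \| \leq 1$ whenever $| z | = 1$,
then their ranges are disjointly supported.
The proof is to write down a norming functional for $\xi + z \et$
which is affine in~${\overline{z}}$.
This forces $| \xi (x) + z \et (x) |^p$ to be a trigonometric
polynomial of degree at most one,
which is impossible unless $\xi (x) \et (x) = 0$.
We do not assume that $e + f = 1$.
The lemma therefore applies directly to the images of any two diagonal
matrix units under a contractive homomorphism,
and there is no need to reduce to unital maps,
to separable spaces, or to $p > 1$.

The classification is Theorem~\ref{T_Iso} and Theorem~\ref{T_Full}.
Apart from the lemma, whose proof uses only the Hahn-Banach Theorem
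and $L^p$~duality,
it needs just linear algebra and the continuity of $K_0$.
We also recover the accompanying results of~\cite{PV} on matrix norms,
on lifting homomorphisms, and on the range of the invariant.
For the last of these we quote~\cite{EHS}, as is done in~\cite{PV}.

What we offer is a proof, not a new theorem.
The statement of Lemma~\ref{L_Disj} can be deduced from the theorem on
contractive projections and the fact that hermitian operators on $L^p$
are multiplication operators.
(See \cite{BP} for the latter and its history.)
The use of norming functionals to study hermitian operators is due to
Lumer~\cite{Lum} (see also Tam~\cite{Tam}),
and And\^o~\cite{And} used them to study contractive projections.
We have not seen the direct argument given here.
The description of representations in Proposition~\ref{P_Rep} is,
in the unital case with one summand, part of Theorem~7.2 of~\cite{Ph1};
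for direct sums see Section~8 of~\cite{PV} and Section~6 of~\cite{CR}.
Automatic complete contractivity was proved for groupoid algebras
with $p > 1$ by Gardella and Lupini~\cite{GL},
using a disintegration theorem.
Gardella and Tinghammar~\cite{GT} showed that injective contractive
representations of spatial $L^p$~AF algebras are isometric.
The argument of Section~\ref{Sec_Class} is Elliott's,
arranged as repeated use of one extension lemma.

Section~\ref{Sec_Idem} proves the lemma.
In Section~\ref{Sec_FD} we apply it to the finite dimensional
building blocks and the maps between them.
Section~\ref{Sec_AF} defines spatial $L^p$~AF algebras and discusses
their matrix norms,
and Section~\ref{Sec_Class} contains the classification.

The following conventions are in force throughout.

\begin{ntn}\label{N_Gen}
We fix $p \in [1, \infty) \setminus \{ 2 \}$.
Scalars are complex, $S^1$ is the unit circle,
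measure spaces are arbitrary, and homomorphisms need not be unital.
For a Banach space~$E$, we write $L (E)$ for the algebra of bounded
operators on~$E$, and $l_d^p (E)$ for the $l^p$~direct sum of $d$
copies of~$E$.
We set $l_d^p = l_d^p ({\mathbb{C}})$ and $M_d^p = L (l_d^p)$.
A scalar matrix $b \in M_d$ acts on $l_d^p (E)$ as an operator
$b \otimes 1$.
\end{ntn}

\begin{ntn}\label{N_Mat}
We norm $M_r (L (E))$ by identifying it with $L (l_r^p (E))$.
Thus $M_r (M_d^p) = M_{r d}^p$.
For a linear map $\ph \colon A \to B$,
we let $\ph^{(r)} \colon M_r (A) \to M_r (B)$ be the entrywise map.
When these matrix algebras are normed,
$\ph$ is \emph{completely contractive} (\emph{completely isometric})
if every $\ph^{(r)}$ is contractive (isometric).
\end{ntn}

\section{Orthogonal idempotents on $L^p$~spaces}\label{Sec_Idem}

In this section we prove the lemma on which the rest of the paper
depends.

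\begin{dfn}\label{D_Disj}
Subspaces $E, F \subset L^p (X, \mu)$ are \emph{disjoint}
if $\xi \et = 0$ almost everywhere for all $\xi \in E$ and $\et \in F$.
\end{dfn}

Clearly the sum of finitely many pairwise disjoint subspaces is their
$l^p$~direct sum.

\begin{lem}\label{L_Disj}
Let $p \in [1, \infty) \setminus \{ 2 \}$.
Let $e, f \in L (L^p (X, \mu))$ be idempotents such that
$e f = f e = 0$ and $\| e + z f \| \leq 1$ for all $z \in S^1$.
Then $\ran (e)$ and $\ran (f)$ are disjoint.
\end{lem}

\begin{proof}
Let $\xi \in \ran (e)$ and $\et \in \ran (f)$ be nonzero.
For $z \in S^1$ set $\zt_z = \xi + z \et$.
Since $(e + w f) \zt_z = \zt_{w z}$ for $w \in S^1$,
the vectors $\zt_z$ all have the same norm,
which we may take to be~$1$.
Choose a linear functional $\om$ with $\| \om \| = \om (\zt_1) = 1$.
Then $\om \circ (e + {\overline{z}} f)$ has norm at most~$1$
and takes the value $1$ at~$\zt_z$.

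The set $Y$ on which $\xi$ or $\et$ is nonzero is $\sm$-finite.
So the restrictions of $\om \circ e$ and $\om \circ f$ to
$L^p (Y, \mu)$ are given by functions $g, h \in L^q (Y, \mu)$,
where $q$ is the conjugate exponent.
For $z \in S^1$ we thus have
\[
\| g + {\overline{z}} h \|_q \leq 1,
\qquad
\| \zt_z \|_p = 1,
\qquad {\mbox{and}} \qquad
\int_Y (g + {\overline{z}} h) \zt_z \, d \mu = 1.
\]
Equality holds in H\"older's inequality, and therefore,
whether $p = 1$ or $p > 1$,
\begin{equation}\label{Eq_Holder}
\big( g (x) + {\overline{z}} h (x) \big)
   \big( \xi (x) + z \et (x) \big)
 = | \xi (x) + z \et (x) |^p
\end{equation}
for almost every $x \in Y$.
Both sides are continuous in~$z$.
Using a countable dense subset of~$S^1$,
we find one null set outside which~(\ref{Eq_Holder}) holds for
all $z \in S^1$.

Suppose that $x$ is outside this null set and $\xi (x) \et (x) \neq 0$.
Set $a = | \xi (x) |^2 + | \et (x) |^2$
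and $b = 2 | \xi (x) \et (x) |$, so that $a \geq b > 0$.
Choose $w \in S^1$ with $w \et (x) / \xi (x) > 0$,
and put $z = w \exp (i \te)$.
The right hand side of~(\ref{Eq_Holder}) is
$(a + b \cos \te)^{p / 2}$,
and the left hand side is a linear combination of
$1$, $\cos \te$, and $\sin \te$.
Averaging over $\pm \te$ removes the sine.
So $t \mapsto (a + b t)^{p / 2}$ is affine on $[-1, 1]$.
Since $b > 0$ and $p \neq 2$, this is a contradiction.
\end{proof}

\begin{dfn}\label{D_Herm}
An idempotent $e$ in a unital Banach algebra is \emph{hermitian}
if $\| \exp (i \te e) \| \leq 1$ for all $\te \in \R$,
that is, if $\| (1 - e) + z e \| \leq 1$ for all $z \in S^1$.
\end{dfn}

In particular, by Lemma~\ref{L_Disj},
a hermitian idempotent on an $L^p$~space has disjoint kernel and range.

\section{Spatial semisimple finite dimensional $L^p$~operator
 algebras}\label{Sec_FD}

In this section we describe the contractive representations of the
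finite dimensional algebras of~\cite{PV},
and deduce a normal form for spatial homomorphisms.

\begin{dfn}\label{D_Block}
A \emph{spatial semisimple finite dimensional $L^p$~operator algebra},
or \emph{building block} for short, is an algebra
$F = \bigoplus_{k = 1}^N M_{d_k}^p$ with the maximum norm.
We allow $F = 0$.
We give $M_r (F) = \bigoplus_{k = 1}^N M_{r d_k}^p$ the maximum norm
too, and write $a_1, a_2, \ldots, a_N$ for the components of
$a \in M_r (F)$.
The $k$-th summand of $F$ has identity $1_k$
and standard matrix units~$e_{i, j}^{(k)}$.
\end{dfn}

\begin{prp}\label{P_Rep}
Let $F = \bigoplus_{k = 1}^N M_{d_k}^p$,
and let $\pi \colon F \to L (L^p (X, \mu))$ be a contractive
homomorphism.
Set $E_{k, j} = \ran \big( \pi \big( e_{j, j}^{(k)} \big) \big)$.
Then:
\begin{enumerate}
\item\label{P_Rep_Disj}
The subspaces $E_{k, j}$ are pairwise disjoint.
\item\label{P_Rep_Form}
There is an isometric linear bijection $u$ from the $l^p$~direct sum
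$\bigoplus_{k = 1}^N l_{d_k}^p (E_{k, 1})$ to $\ran (\pi (1))$
such that $\pi (a) u = u \big( \bigoplus_{k = 1}^N a_k \otimes 1 \big)$
for all $a \in F$.
\item\label{P_Rep_Norm}
For $r \geq 1$ and $a \in M_r (F)$ we have
(with $\max \varnothing = 0$)
\[
\big\| \pi^{(r)} (a) \big\|
 = \max \big\{ \| a_k \| \colon \pi (1_k) \neq 0 \big\}.
\]
\end{enumerate}
\end{prp}

\begin{proof}
If $e$ and $f$ are distinct diagonal matrix units of~$F$,
then $\| e + z f \| = 1$ for $z \in S^1$.
So Lemma~\ref{L_Disj} gives~(\ref{P_Rep_Disj}).

It follows that $\ran (\pi (1))$ is the $l^p$~direct sum of the
spaces $E_{k, j}$.
The operators $\pi \big( e_{j, 1}^{(k)} \big)$
and $\pi \big( e_{1, j}^{(k)} \big)$ restrict to mutually inverse
contractions, hence isometries, between $E_{k, 1}$ and $E_{k, j}$.
Therefore
\[
u \big( (\xi_{k, j})_{k, j} \big)
 = \sum_{k, j} \pi \big( e_{j, 1}^{(k)} \big) \xi_{k, j}
\]
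defines an isometric bijection.
The relation
$a e_{j, 1}^{(k)} = \sum_i (a_k)_{i, j} e_{i, 1}^{(k)}$
now gives~(\ref{P_Rep_Form}).

For~(\ref{P_Rep_Norm}),
let $e$ be the contractive idempotent
$\diag (\pi (1), \ldots, \pi (1))$.
Since $\pi^{(r)} (a) = \pi^{(r)} (a) e$,
restriction to $\ran (e)$ does not change the norm of $\pi^{(r)} (a)$.
By~(\ref{P_Rep_Form}), this restriction can be identified with
$\bigoplus_k a_k \otimes 1$
acting on $\bigoplus_k l_{r d_k}^p (E_{k, 1})$.
Also, $E_{k, 1} \neq 0$ exactly when $\pi (1_k) \neq 0$.
It remains to see that, for $b \in M_d^p$ and a nonzero subspace
$E \subset L^p (X, \mu)$,
the operator $b \otimes 1$ on $l_d^p (E)$ has norm $\| b \|$.
For the upper bound, regard $\xi \in l_d^p (E)$ as a function
$X \to l_d^p$ and integrate
$\| b \xi (x) \|^p \leq \| b \|^p \| \xi (x) \|^p$.
For the lower bound, use vectors whose coordinates are multiples of one
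nonzero element of~$E$.
\end{proof}

\begin{dfn}\label{D_Spatial}
Let $F = \bigoplus_{k = 1}^N M_{d_k}^p$ and $G$ be building blocks,
and let $\ph, \ps \colon F \to G$ be homomorphisms.
\begin{enumerate}
\item
We say that $\ph$ is \emph{spatial} if it is contractive
and each $\ph (1_k)$ is hermitian.
\item
We say that $\ph$ is \emph{block diagonal}
if each of its components $F \to M_m^p$ has the form
$a \mapsto \diag (b_1, b_2, \ldots, b_n)$,
where each $b_i$ is either a fixed component of~$a$ or a zero block.
The number of times $a_k$ occurs in the $l$-th component is the
\emph{multiplicity} $m_{l, k} (\ph)$.
\item
We say that $\ph$ and $\ps$ are \emph{isometrically similar}
if there is an invertible $s \in G$,
all of whose components are isometries,
such that $\ps (a) = s \ph (a) s^{-1}$ for all $a \in F$.
\end{enumerate}
\end{dfn}

Permutation matrices are isometries,
so block diagonal homomorphisms with the same multiplicities are
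isometrically similar.

\begin{prp}\label{P_Normal}
A homomorphism $\ph \colon F \to G$ between building blocks is spatial
if and only if it is isometrically similar to a block diagonal
homomorphism.
\end{prp}

\begin{proof}
Block diagonal homomorphisms are clearly spatial,
and isometric similarity preserves spatiality.

Conversely, let $\ph$ be spatial.
Working in one component at a time, we may assume that $G = M_m^p$.
Use the notation of Proposition~\ref{P_Rep} with $\pi = \ph$,
and set $K = \Ker (\ph (1))$.
We have $K \subset \Ker (\ph (1_k))$
and $E_{k, j} \subset \ran (\ph (1_k))$.
Since $\ph (1_k)$ is hermitian, $K$ is disjoint from $E_{k, j}$.
Thus $l_m^p$ is the sum of the pairwise disjoint subspaces
$K$ and $E_{k, j}$.
These subspaces are supported on pairwise disjoint subsets of
$\{ 1, 2, \ldots, m \}$, and their dimensions add up to~$m$.
So each of them consists of all vectors supported on the corresponding
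subset.
In particular, there are isometric identifications
$K = l_{n_0}^p$ and $E_{k, 1} = l_{n_k}^p$.
Then $l_{d_k}^p (E_{k, 1})$ is the $l^p$~direct sum of $n_k$ copies of
$l_{d_k}^p$, and $a_k \otimes 1$ acts as $a_k$ on each copy.
Taking the direct sum of $u$ with the identity on~$K$,
we get an invertible isometry $s$ of $l_m^p$ such that
$a \mapsto s^{-1} \ph (a) s$ is block diagonal.
\end{proof}

\begin{cor}\label{C_Spatial}
Spatial homomorphisms between building blocks are completely
contractive, and compositions of them are spatial.
\end{cor}

\begin{proof}
For the first statement,
apply Proposition~\ref{P_Rep}(\ref{P_Rep_Norm}) to each component.
For the second, use Proposition~\ref{P_Normal} and two observations.
A composition of block diagonal homomorphisms is block diagonal.
If $\ps$ is block diagonal and $s$ is an invertible isometry,
then $t = \ps (s) + 1 - \ps (1)$ is an invertible isometry such that
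$\ps (s b s^{-1}) = t \ps (b) t^{-1}$ for all~$b$.
\end{proof}

\section{Spatial $L^p$~AF algebras}\label{Sec_AF}

In this section we define the algebras to be classified
and show that they are matricial $L^p$~operator algebras in exactly one
way.
Only the two definitions are needed in Section~\ref{Sec_Class}.

\begin{dfn}[Definition~9.1 of~\cite{PV}]\label{D_AF}
A \emph{spatial $L^p$~AF direct system} is a direct system
$\big( (A_n)_{n \geq 0}, (\af_{m, n})_{m \geq n} \big)$
of building blocks and spatial homomorphisms
$\af_{m, n} \colon A_n \to A_m$.
A \emph{spatial $L^p$~AF algebra} is a Banach algebra $A$ which is,
up to isometric isomorphism, the direct limit of such a system.
We write $\af_n \colon A_n \to A$ for the canonical maps.
Thus $\bigcup_n \af_n (A_n)$ is dense in~$A$,
and $\| \af_n (a) \| = \lim_m \| \af_{m, n} (a) \|$ for $a \in A_n$.
\end{dfn}

In~\cite{PV}, a spatial homomorphism is only required to be contractive
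on each summand.
The direct systems there are required to be contractive, however,
so they are spatial in our sense.

\begin{dfn}\label{D_MatNorm}
Let $A$ be as in Definition~\ref{D_AF}.
We norm $M_r (A)$ by setting
\[
\big\| \af_n^{(r)} (a) \big\|
 = \lim_{m \to \infty} \big\| \af_{m, n}^{(r)} (a) \big\|
\]
for $a \in M_r (A_n)$, and extending by continuity.
\end{dfn}

The sequence is nonincreasing by Corollary~\ref{C_Spatial}.
Its limit lies between the maximum and the sum of the norms of the
entries of $\af_n^{(r)} (a)$, so the definition makes sense.
These are the matrix norms used in~\cite{PV}.
The next two results show that they are the ones inherited from any
isometric representation on an $L^p$~space,
and in particular do not depend on the direct system.

\begin{prp}\label{P_Uniq}
Let $A$ be a spatial $L^p$~AF algebra,
and let $\pi \colon A \to L (L^p (X, \mu))$ be a contractive
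homomorphism.
Then $\pi$ is completely contractive.
If $\pi$ is injective, then it is completely isometric.
\end{prp}

\begin{proof}
A nonzero idempotent has norm at least~$1$.
So, for a summand of $A_n$ with identity $1_k$,
we have $\af_n (1_k) = 0$ if and only if $\af_{m, n} (1_k) = 0$
for all large~$m$.
Applying Proposition~\ref{P_Rep}(\ref{P_Rep_Norm}) to the components of
$\af_{m, n}$, we get, for $a \in M_r (A_n)$,
\begin{equation}\label{Eq_LimNorm}
\big\| \af_n^{(r)} (a) \big\|
 = \max \big\{ \| a_k \| \colon \af_n (1_k) \neq 0 \big\}.
\end{equation}
Compare this with Proposition~\ref{P_Rep}(\ref{P_Rep_Norm})
for $\pi \circ \af_n$, and use density.
\end{proof}

\begin{prp}\label{P_Exist}
Every spatial $L^p$~AF algebra $A$ has a nondegenerate isometric
representation on $l^p (S)$ for some countable set~$S$.
\end{prp}

\begin{proof}
Let $\sm_n$ be the unital block diagonal representation of $A_n$ which
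contains once each summand not killed by $\af_n$, and no others.
Then $\Ker (\sm_n) = \Ker (\af_n)$.
So the spatial homomorphism $\sm_{n + 1} \circ \af_{n + 1, n}$
has the same kernel as~$\sm_n$.
By Proposition~\ref{P_Normal}, it is isometrically similar to the
direct sum of $\sm_n$ and another representation.
Conjugating $\sm_1, \sm_2, \ldots$ in turn by invertible isometries,
we can arrange that $\sm_n$ acts on $l^p (S_n)$,
for finite sets $S_0 \subset S_1 \subset \cdots$,
and that $\sm_{n + 1} (\af_{n + 1, n} (a))$ extends $\sm_n (a)$
for all $a \in A_n$.

Set $S = \bigcup_n S_n$.
For $a \in A_n$, the operators $\sm_m (\af_{m, n} (a))$, $m \geq n$,
extend one another.
Each has norm $\| \af_n (a) \|$,
by Proposition~\ref{P_Rep}(\ref{P_Rep_Norm}) and~(\ref{Eq_LimNorm}).
Together they define an operator on $l^p (S)$ of the same norm.
This gives an isometric representation of $\bigcup_n \af_n (A_n)$,
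which extends to~$A$.
It is nondegenerate because each $\sm_n$ is unital.
\end{proof}

\section{Classification of spatial $L^p$~AF algebras}\label{Sec_Class}

In this section we prove the classification theorem.
We first recall the invariant and its continuity.

\begin{dfn}\label{D_K0}
Let $A$ be a Banach algebra.
Let $V (A)$ be the semigroup of classes of idempotents in
$\bigcup_r M_r (A)$, where $e$ and $f$ are identified if
$e = x y$ and $f = y x$ for some $x$ and~$y$.
Let $K_0 (A)_{+}$ be the image of $V (A)$ in the usual group $K_0 (A)$,
and let $\Sm (A)$ be the set of classes in $K_0 (A)$ of idempotents
in $A$ itself.
The triple $\big( K_0 (A), K_0 (A)_{+}, \Sm (A) \big)$
is the \emph{scaled preordered $K_0$-group} of~$A$.
A \emph{morphism} of such triples is a group homomorphism which
preserves the positive cones and the scales.
\end{dfn}

The following is standard Banach algebra K-theory,
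and has nothing to do with $L^p$~spaces.
See 4.5.1, 4.5.2, 5.2.4, and Section~5.5 of~\cite{Bl};
the assertion about the group $K_0$ is also Theorem~6.4 of~\cite{Ph3}.

\begin{thm}\label{T_Cont}
Let $A$ be the direct limit of a sequence of Banach algebras $A_n$
with contractive connecting homomorphisms.
Then $V (A)$ and $K_0 (A)$ are the algebraic direct limits of the
$V (A_n)$ and of the $K_0 (A_n)$.
Moreover, $K_0 (A)_{+}$ and $\Sm (A)$ are the unions of the images of
the sets $K_0 (A_n)_{+}$ and $\Sm (A_n)$.
\end{thm}

For $F = \bigoplus_{k = 1}^N M_{d_k}^p$,
taking ranks identifies $K_0 (F)$ with $\Z^N$,
both $V (F)$ and $K_0 (F)_{+}$ with $(\Z_{\geq 0})^N$,
and $\Sm (F)$ with the order interval $[0, d]$,
where $d = (d_1, d_2, \ldots, d_N) = [1_F]$.
If $\ph$ is block diagonal, then $\ph_*$ is the matrix
$(m_{l, k} (\ph))_{l, k}$.

\begin{lem}\label{L_FD}
Let $F$ and $G$ be building blocks.
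\begin{enumerate}
\item\label{L_FD_Ex}
If $h \colon K_0 (F) \to K_0 (G)$ is a positive homomorphism with
$h ([1_F]) \in \Sm (G)$,
then $h = \ph_*$ for some spatial $\ph \colon F \to G$.
\item\label{L_FD_Un}
Spatial homomorphisms $F \to G$ which agree on $K_0$
are isometrically similar.
\end{enumerate}
\end{lem}

\begin{proof}
In~(\ref{L_FD_Ex}), the matrix of $h$ has nonnegative integer entries,
and the condition on $h ([1_F])$ says that blocks with these
multiplicities fit in the summands of~$G$.
Take $\ph$ to be block diagonal.
In~(\ref{L_FD_Un}), similarity does not change the map on $K_0$,
so by Proposition~\ref{P_Normal} we may assume that both homomorphisms
are block diagonal.
They then have the same multiplicities.
\end{proof}

This already determines the range of the invariant.
A \emph{scaled Riesz group} is a directed unperforated ordered abelian
group with Riesz interpolation,
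together with a hereditary upward directed subset of the positive cone
which generates the cone.
The countable ones are exactly the direct limits,
under morphisms, of sequences of triples
$\big( \Z^N, (\Z_{\geq 0})^N, [0, d] \big)$.
(See Theorem~2.2 of~\cite{EHS} and Chapter~7 of~\cite{EE}.)

\begin{thm}\label{T_Range}
The scaled preordered $K_0$-groups of spatial $L^p$~AF algebras are,
up to isomorphism, exactly the countable scaled Riesz groups.
\end{thm}

\begin{proof}
By Lemma~\ref{L_FD}(\ref{L_FD_Ex}) and Corollary~\ref{C_Spatial},
the sequences just described are exactly those obtained by applying
$K_0$ to spatial $L^p$~AF direct systems.
Apply Theorem~\ref{T_Cont}.
\end{proof}

The next lemma is the inductive step in the intertwining argument.

\begin{lem}\label{L_Ext}
Let $B$ be the direct limit of a spatial $L^p$~AF direct system
$\big( (B_n), (\bt_{m, n}) \big)$, with canonical maps~$\bt_n$.
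Let $F$ and $G$ be building blocks,
let $\io \colon F \to G$ and $\kp \colon F \to B_n$ be spatial,
and let $g \colon K_0 (G) \to K_0 (B)$ be a morphism such that
$g \circ \io_* = (\bt_n \circ \kp)_*$.
Then there are $m > n$ and a spatial homomorphism
$\ps \colon G \to B_m$ such that
\[
\ps \circ \io = \bt_{m, n} \circ \kp
\qquad {\mbox{and}} \qquad
(\bt_m \circ \ps)_* = g.
\]
\end{lem}

\begin{proof}
Use Theorem~\ref{T_Cont} to lift the images under $g$ of the standard
generators of $K_0 (G)$ to elements of $K_0 (B_m)_{+}$,
and to lift $g ([1_G])$ to some $\gamma \in \Sm (B_m)$,
for a common $m > n$.
This gives a positive homomorphism $h \colon K_0 (G) \to K_0 (B_m)$
with $(\bt_m)_* \circ h = g$.
The equations
\[
h ([1_G]) = \gamma
\qquad {\mbox{and}} \qquad
h \circ \io_* = (\bt_{m, n} \circ \kp)_*
\]
hold after applying $(\bt_m)_*$.
Since $K_0 (F)$ is finitely generated,
they hold as they stand once $m$ is increased
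and $h$ and $\gamma$ are pushed forward accordingly.
By Lemma~\ref{L_FD}(\ref{L_FD_Ex}),
there is a spatial $\ps_0 \colon G \to B_m$ with $(\ps_0)_* = h$.
The homomorphisms $\ps_0 \circ \io$ and $\bt_{m, n} \circ \kp$
are spatial by Corollary~\ref{C_Spatial}, and agree on~$K_0$.
By Lemma~\ref{L_FD}(\ref{L_FD_Un}),
conjugation by some invertible isometry $s \in B_m$
takes the first to the second.
Set $\ps (b) = s \ps_0 (b) s^{-1}$.
\end{proof}

In the remaining theorems, $A$ and $B$ are the direct limits of
arbitrarily chosen spatial $L^p$~AF direct systems
$\big( (A_n), (\af_{m, n}) \big)$
and $\big( (B_n), (\bt_{m, n}) \big)$,
and carry the matrix norms of Definition~\ref{D_MatNorm}.

\begin{thm}\label{T_Iso}
Let $p \in [1, \infty) \setminus \{ 2 \}$,
and let $A$ and $B$ be spatial $L^p$~AF algebras.
Then every isomorphism $f \colon K_0 (A) \to K_0 (B)$
of scaled preordered groups is induced by a completely isometric
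isomorphism $\ph \colon A \to B$.
\end{thm}

\begin{proof}
We construct $m_0 < m_1 < \cdots$, $n_0 < n_1 < \cdots$,
and spatial homomorphisms $\ph_k \colon A_{m_k} \to B_{n_k}$
and $\ps_k \colon B_{n_k} \to A_{m_{k + 1}}$ such that
\begin{align}
\ps_k \circ \ph_k & = \af_{m_{k + 1}, m_k},
& \ph_{k + 1} \circ \ps_k & = \bt_{n_{k + 1}, n_k},
\label{Eq_Tri}
\\
(\bt_{n_k} \circ \ph_k)_* & = f \circ (\af_{m_k})_*,
& (\af_{m_{k + 1}} \circ \ps_k)_* & = f^{-1} \circ (\bt_{n_k})_*.
\label{Eq_K}
\end{align}
Take $m_0 = 0$, and get $\ph_0$ from Lemma~\ref{L_Ext} with $F = 0$
and $g = f \circ (\af_0)_*$.
Given $\ph_k$, get $\ps_k$ by applying the lemma to~$A$, with
$\io = \ph_k$, $\kp = \id_{A_{m_k}}$,
and $g = f^{-1} \circ (\bt_{n_k})_*$.
Given $\ps_k$, get $\ph_{k + 1}$ by applying it to~$B$, with
$\io = \ps_k$, $\kp = \id_{B_{n_k}}$,
and $g = f \circ (\af_{m_{k + 1}})_*$.
In each case the hypothesis of the lemma is the equation
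in~(\ref{Eq_K}) obtained at the previous step.

By~(\ref{Eq_Tri}), the maps $\ph_k$ and $\ps_k$ induce mutually
inverse homomorphisms between the algebraic direct limits.
By Corollary~\ref{C_Spatial}, these are contractive for the limit
seminorms at every matrix level.
So they give mutually inverse completely contractive homomorphisms
$\ph \colon A \to B$ and $\ps \colon B \to A$,
which must be completely isometric.
Finally, $\ph_* = f$ by~(\ref{Eq_K}) and Theorem~\ref{T_Cont}.
\end{proof}

\begin{thm}\label{T_Hom}
Let $p \in [1, \infty) \setminus \{ 2 \}$,
and let $A$ and $B$ be spatial $L^p$~AF algebras.
Then every morphism $f \colon K_0 (A) \to K_0 (B)$
is induced by a completely contractive homomorphism $A \to B$.
\end{thm}

\begin{proof}
Choose $\ph_0$ as before.
Given $\ph_k \colon A_k \to B_{n_k}$,
get $\ph_{k + 1}$ from Lemma~\ref{L_Ext} with
$\io = \af_{k + 1, k}$, $\kp = \ph_k$,
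and $g = f \circ (\af_{k + 1})_*$.
Pass to the limit as before.
\end{proof}

\begin{thm}\label{T_Full}
Let $p \in [1, \infty) \setminus \{ 2 \}$.
For spatial $L^p$~AF algebras $A$ and~$B$,
the following conditions are equivalent:
\begin{enumerate}
\item\label{T_Full_K}
The scaled preordered $K_0$-groups of $A$ and $B$ are isomorphic.
\item\label{T_Full_Ring}
There is a ring isomorphism $A \to B$.
\item\label{T_Full_Ban}
There is a Banach algebra isomorphism $A \to B$.
\item\label{T_Full_Isom}
There is an isometric algebra isomorphism $A \to B$.
\item\label{T_Full_CI}
There is a completely isometric algebra isomorphism $A \to B$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{T_Iso} shows that (\ref{T_Full_K})
implies~(\ref{T_Full_CI}),
and each of (\ref{T_Full_CI}), (\ref{T_Full_Isom}),
and~(\ref{T_Full_Ban}) implies the condition before it.
For a building block, $K_0$ is the Grothendieck group of~$V$.
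Grothendieck groups commute with direct limits,
so by Theorem~\ref{T_Cont} the same holds for $A$ and~$B$.
A ring isomorphism identifies $V (A)$ with $V (B)$,
and matches the classes of idempotents in $A$ with those of idempotents
in~$B$.
So (\ref{T_Full_Ring}) implies~(\ref{T_Full_K}).
\end{proof}

\begin{rmk}\label{R_Two}
Spatial $L^p$~AF algebras are defined in~\cite{PV} only for $p \neq 2$.
If the definitions are read with $p = 2$,
the spatial homomorphisms are the *-homomorphisms.
Proposition~\ref{P_Normal} and Corollary~\ref{C_Spatial} are then
familiar facts, and this section applies unchanged,
giving Elliott's theorem.
\end{rmk}

\end{document}
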